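\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{The right tail series of the Tracy-Widom-$\beta$ distribution and its Borel sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\beta>0$ we prove that, as $a\to\infty$,
$$\PP(TW_\beta>a)=\frac{\Gamma(\beta/2)}{2\pi(4\beta)^{\beta/2}}\,a^{-\frac34\beta}
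\exp\Big(-\frac23\beta a^{3/2}+O(a^{-3/2})\Big).$$
We obtain the expansion to all orders conjectured by Borot and Nadal, and its analogue for the $k$th largest eigenvalue. These series are Borel summable in complex directions. A convergent combination of their Borel sums, continued to the real line, is exactly the distribution function of $TW_\beta$.
\end{abstract}

\section{Introduction}

Fix $\beta>0$. The Hermite $\beta$-ensemble consists of $n$ random points $\lambda_1\ge\dots\ge\lambda_n$ with density proportional to
\begin{equation}\label{ensemble}
\prod_j e^{-\beta\lambda_j^2/4}\prod_{j<l}|\lambda_j-\lambda_l|^\beta .
\end{equation}
\citet{RRV} proved that the variables $n^{1/6}(\lambda_k-2\sqrt n)$, $k=1,2,\dots$, have a joint limit in law, which we denote by $TW_\beta^{(1)}>TW_\beta^{(2)}>\cdots$. The first one, $TW_\beta$, has the distribution found by \citet{TW1,TW2} when $\beta=1,2,4$. Let $N(a)$ be the number of limit points above $a$.

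The same paper describes $N(a)$ through the diffusion
\begin{equation}\label{SDE}
dX(t)=\big(t-X(t)^2\big)\,dt+\frac2{\sqrt\beta}\,dB(t),\qquad X(a)=+\infty ,
\end{equation}
which is restarted from $+\infty$ whenever it explodes to $-\infty$. The total number of explosions has the law of $N(a)$ (Theorem 1.2 there). Almost surely this number is finite and $X(t)/\sqrt t\to1$ (Section 3 there).

\citet{RRV} also found the exponential rate of the right tail. By a Girsanov analysis of \eqref{SDE}, \citet{DV} sharpened it to
$$\PP(TW_\beta>a)=a^{-3\beta/4}\exp\Big(-\frac23\beta a^{3/2}+O\big(\sqrt{\ln a}\big)\Big).$$
For $\beta=1,2,4$ much more follows from Painlev\'e II; see \citet{BBD}. \citet{Forrester} predicted the constant prefactor for all $\beta$. For even $\beta$ it can be read from an integral formula for the limiting eigenvalue density. \citet{BN} used loop equations and a heuristic exchange of limits to conjecture the expansion to all orders. For the $k$th point with $k\ge2$, \citet{Bas} recently showed that $\ln\PP(TW_\beta^{(k)}>a)\sim-\frac23k\beta a^{3/2}$ when $\beta\ge2/k$.

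Our first result gives the complete expansion for all $\beta$ and $k$. Put $C_0=1$ and
\begin{equation}\label{Ck}
C_k=\frac1{(2\pi)^k(4\beta)^{\beta k^2/2}}\prod_{j=1}^k\Gamma\Big(\frac{j\beta}2\Big)\Gamma\Big(1+\frac{(j-1)\beta}2\Big).
\end{equation}

\begin{theorem}\label{main}
There are polynomials $R_m(\xi,\nu)$, $m\ge1$, with rational coefficients, divisible by $\nu$ and of total degree at most $m+2$, with the following property. For all $\beta>0$ and $k\ge1$ there is a constant $C$ such that, for all $a\ge C$ and all $M\ge1$,
$$\PP\big(TW_\beta^{(k)}>a\big)=C_k\,a^{-3\beta k^2/4}\exp\Big(-\frac23k\beta a^{3/2}
+\frac\beta2\sum_{m=1}^{M-1}R_m\Big(\frac2\beta,k\Big)a^{-3m/2}+\eps_M(a)\Big)$$
with $|\eps_M(a)|\le C^M M!\,a^{-3M/2}$.
\end{theorem}

The polynomials are produced by the recursion \eqref{recsigma} below. The first three are
\begin{equation}\label{R123}
\begin{aligned}
R_1&=-\tfrac{\nu}{24}\big(5\xi^2-9\xi+5+34\nu^2\big),\qquad
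R_2=\tfrac{5\nu^2}{64}\big(11\xi^2-19\xi+11+25\nu^2\big),\\
R_3&=-\tfrac{\nu}{4608}\big(1105(\xi^4+1)-3240(\xi^3+\xi)+4375\xi^2\\
&\qquad\qquad+(18950\xi^2-31698\xi+18950)\nu^2+21378\nu^4\big).
\end{aligned}
\end{equation}
The case $k=1$ proves the statement conjectured in \citet[Proposition 1.1]{BN}, including the constant, the degree bound $m+1$ in $2/\beta$, and the three polynomials listed there. Their algorithm for the coefficients differs from ours, and we have not compared the two beyond $m=3$.

Our second result says that these expansions determine the law exactly. With $\tau=a^{3/2}$, write the formal series of Theorem \ref{main} as
\begin{equation}\label{Zhat}
\widehat Z_k=C_k\,\tau^{-\beta k^2/2}e^{-\frac23k\beta\tau}\sum_{n\ge0}d_{k,n}\tau^{-n},\qquad
\sum_{n\ge0}d_{k,n}\tau^{-n}=\exp\Big(\frac\beta2\sum_{m\ge1}R_m\Big(\frac2\beta,k\Big)\tau^{-m}\Big).
\end{equation}
Let $q=e^{i\pi\beta}$, and recall the Gaussian binomial coefficient
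\begin{equation}\label{qbin}
\binom Nk_q=\sum_{1\le j_1<\dots<j_k\le N}q^{(j_1-1)+\dots+(j_k-k)} .
\end{equation}

\begin{theorem}\label{exact}
Let $\beta>0$.

(a) For each $k\ge1$ the series $\mathcal B_k(p)=\sum_n d_{k,n}p^n/n!$ converges near $0$ and continues analytically to the quadrant $-\pi<\arg p<-\pi/2$. There is a function $Z_k$, holomorphic for $\Im z>0$ and continuous for $\Im z\ge0$, such that for each $\theta\in(\pi/2,\pi)$ and all large $\tau$ with $\arg\tau=\theta$,
\begin{equation}\label{borel}
Z_k(\tau^{2/3})=C_k\,\tau^{1-\beta k^2/2}e^{-\frac23k\beta\tau}\int_0^{e^{-i\theta}\infty}e^{-p\tau}\mathcal B_k(p)\,dp .
\end{equation}

(b) For every real $a$ we have $Z_k(a)=\EE\binom{N(a)}k_q$. With $Z_0=1$,
\begin{equation}\label{transseries}
\PP(TW_\beta\le a)=\sum_{k\ge0}(-1)^kq^{k(k-1)/2}Z_k(a).
\end{equation}
More generally, $\PP(N(a)=j)=\sum_{k\ge j}(-1)^{k-j}q^{\binom{k-j}2}\binom kj_qZ_k(a)$. These series converge absolutely.
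\end{theorem}

For $\beta=2$, formula \eqref{transseries} is the Fredholm expansion of the Airy determinant. Note that the integrals \eqref{borel} represent $Z_k$ off the real axis, and real $a$ is reached by analytic continuation. We do not prove summability along rays close to the positive $p$-axis. Our estimates are for fixed $\beta$ and $k$.

Several ingredients come from earlier work. The equation that we solve approximately is the one of \citet{BV}. The decomposition along the parabola $x^2=t$ and the reversal of the drift are taken from \citet{DV}. Near the parabola we use a parabolic cylinder ansatz in the manner of \citet{Olver}. As in \citet{Forrester} and \citet{BN}, correlation functions are written as moments of the characteristic polynomial; we bound these by a second moment version of the loop equation argument of \citet{BMP}. The passage from one ray to a sector is the principle of \citet{FZ}.

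Section \ref{s:proof} deduces both theorems from two propositions, which are proved in the remaining sections.

\paragraph{Preliminaries and notation.}
We set $\kappa=\beta/2$ and $h=1/\tau$. The constants $c,C>0$ may change from line to line, and inequalities involving $\tau$ are meant for large $\tau$.

A series $\sum f_nh^n$ is \emph{Gevrey} if $|f_n|\le C^{n+1}n!$. We write $f\approx\sum f_nh^n$ if
$$\Big|f(\tau)-\sum_{n<M}f_nh^n\Big|\le C^{M+1}M!\,|h|^M\qquad\text{for all }M\ge0,\ |\tau|\ge C .$$
The series is then Gevrey. The bound is required for real $\tau$ unless a sector is specified, and uniformly in any further variable $y$. If a series carries an explicit prefactor, we divide both sides by it. We use the following standard facts; see \citet[Chapters 4--6]{Balser}.

\begin{itemize}
\item[(G1)] The relation $\approx$ is preserved by sums and products, and by the logarithm if $f_0>0$. For a Gevrey series and any small enough $c_1>0$, it holds if and only if the partial sum with $\lfloor c_1|\tau|\rfloor$ terms is within $O(e^{-c|\tau|})$ of $f$. In particular, $f\approx0$ means $f=O(e^{-c|\tau|})$.
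\item[(G2)] Suppose that the $f_n(y)$ are holomorphic, with uniform Gevrey bounds, in a complex neighborhood of a compact interval. For small $p_0>0$, the function $f=\tau\int_0^{p_0}e^{-p\tau}\sum_n f_n(y)p^n/n!\,dp$ satisfies $f\approx\sum f_nh^n$ on the interval, and this relation can be differentiated in $\tau$ and $y$. We call $f$ a \emph{realization} of the series.
\item[(G3)] (Watson's theorem.) If $f$ is holomorphic and $f\approx\sum f_nh^n$ in a sector $|\arg\tau-\theta|\le\pi/2+\delta$, then $\mathcal B(p)=\sum f_np^n/n!$ continues analytically to a sector around $\arg p=-\theta$, and $f(\tau)=\tau\int_0^{e^{-i\theta}\infty}e^{-p\tau}\mathcal B(p)\,dp$ for large $\tau$ with $\arg\tau=\theta$.
\end{itemize}
We also use the two-constants theorem: if a holomorphic function is bounded by $A$ on a domain and by $\eps\le A$ on a boundary arc, then it is bounded by $\eps^{\omega}A^{1-\omega}$, where $\omega$ is the harmonic measure of the arc.

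\section{Proof of Theorems \ref{main} and \ref{exact}}\label{s:proof}

\subsection{The expansion on the real axis}

In the variables $\tau=t^{3/2}$ and $y=x/\sqrt t$, the parabola $x^2=t$ becomes the pair of lines $y=\pm1$. The space-time generator $\partial_t+\kappa^{-1}\partial_x^2+(t-x^2)\partial_x$ of \eqref{SDE} becomes $\sqrt t\,\LL_0$, where
\begin{equation}\label{L}
\LL_\alpha=\frac32\partial_\tau+(1-y^2)\partial_y+\alpha y+h\Big(\frac1\kappa\partial_y^2-\frac y2\partial_y\Big).
\end{equation}
The next proposition gives approximations $G_j$ to the probability of at least $j$ further explosions. What matters is that the error in (ii) is relative to $G_j$ itself.

\begin{propo}\label{barrier}
Let $k\ge1$ and $G_0=1$. There are bounded, positive, smooth functions $G_1,\dots,G_k$ on $[\tau_0,\infty)\times[-\infty,\infty]$, for some $\tau_0$, such that for $1\le j\le k$:
\begin{itemize}
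\item[(i)] $G_j$ near $y=-\infty$ and $G_{j-1}$ near $y=+\infty$ are the two halves of one smooth function of $(\tau,1/y)$;
\item[(ii)] $|\LL_0G_j|\le e^{-c\tau}G_j$;
\item[(iii)] $G_j(\tau,y)\to0$ as $(\tau,y)\to(\infty,1)$;
\item[(iv)] $G_j(\tau,+\infty)\approx\widehat Z_j$, where the polynomials $R_m$ in \eqref{Zhat} have the algebraic properties stated in Theorem \ref{main}.
\end{itemize}
\end{propo}

\begin{proof}[Proof of Theorem \ref{main}]
Start $X$ at a time $a\ge\tau_0^{2/3}$, and let $J_t$ be the number of explosions up to time $t$. Define
$$M_t=G_{k-J_t}\big(t^{3/2},X(t)/\sqrt t\big)\quad\text{if }J_t<k,\qquad M_t=1\quad\text{if }J_t\ge k .$$
By (i) this process is continuous. Apply It\^o's formula between explosions. Each $G_j$ is a smooth function of $1/y$ at infinity, so $\partial_xG_j$ is bounded on compact time intervals and the formula extends through the explosion times. By (ii), $M$ is a martingale plus a drift whose absolute value is at most $\sqrt t\,e^{-ct^{3/2}}M_t$. With
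$$\eps(t)=\int_t^\infty\sqrt s\,e^{-cs^{3/2}}ds=\frac2{3c}e^{-ct^{3/2}},$$
it follows that $e^{\eps(t)}M_t$ is a supermartingale and $e^{-\eps(t)}M_t$ is a submartingale.

Both are bounded. Since $X(t)/\sqrt t\to1$, property (iii) shows that $M_t$ tends to the indicator of the event that there are at least $k$ explosions. Therefore
\begin{equation}\label{sandwich}
e^{-\eps(a)}G_k(a^{3/2},\infty)\le\PP(N(a)\ge k)\le e^{\eps(a)}G_k(a^{3/2},\infty).
\end{equation}
By (iv) and (G1) we get $\PP(N(a)\ge k)\approx\widehat Z_k$ with $\tau=a^{3/2}$. Taking logarithms gives the theorem.
\end{proof}

\begin{rem}
The expansion can be differentiated once, so it also holds for the density. Indeed, \eqref{ensemble} is log-concave on the set of ordered configurations. By Pr\'ekopa's theorem and passage to the limit, $\phi(a)=\ln\PP(TW_\beta^{(k)}>a)$ is concave, as observed by \citet{BK}. By \eqref{sandwich}, $\phi$ is within $O(e^{-c\tau})$ of $\psi(a)=\ln G_k(a^{3/2},\infty)$. The latter comes from a realization (Section \ref{s:glue}), so $\psi''$ is bounded. Bounding $\phi'$ on both sides by difference quotients with step $e^{-c\tau/2}$ gives $\phi'-\psi'=O(e^{-c\tau/2})$.
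\end{rem}

\subsection{Many explosions}

Let $P(a)=\PP(TW_\beta>a)$.

\begin{lemma}\label{many}
For all real $a$ and $k,l\ge0$ we have $\PP(N(a)\ge k+l)\le\PP(N(a)\ge k)P(a)^l$. Also, $\EE A^{N(a)}<\infty$ for every $A>0$.
\end{lemma}

\begin{proof}
The drift in \eqref{SDE} increases with $t$. Hence the time needed to go from $+\infty$ to $-\infty$ is stochastically increasing in the starting time. The first claim follows by the strong Markov property.

Likewise, the gaps between explosion times dominate independent copies $T_1,T_2,\dots$ of a variable with values in $(0,\infty]$. Split according to whether the $j$th explosion occurs by time $a+L$. For $s,L>0$ this gives
$$\PP(N(a)\ge2j)\le\PP(T_1+\dots+T_j\le L)+P(a+L)^j\le e^{sL}\big(\EE e^{-sT_1}\big)^j+P(a+L)^j .$$
Both bases are arbitrarily small when $s$ and $L$ are large.
\end{proof}

\subsection{Borel summation}

Off the real axis we only need a crude upper bound.

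\begin{propo}\label{continuation}
For each $k\ge1$, the function $a\mapsto\EE\binom{N(a)}k_q$ has an extension $Z_k$ which is holomorphic for $\Im z>0$ and continuous for $\Im z\ge0$. It satisfies
$$|Z_k(z)|\le\exp\Big(-\frac23k\beta\Re z^{3/2}+C(1+|z|)\Big),\qquad\Im z\ge0 .$$
\end{propo}

\begin{proof}[Proof of Theorem \ref{exact}]
We have $\binom kk_q=1$ and $|\binom Nk_q|\le\binom Nk$. By Lemma \ref{many}, for large real $a$,
$$|Z_k(a)-\PP(N(a)\ge k)|\le\PP(N(a)\ge k)\sum_{l\ge1}2\binom{k+l}kP(a)^l\le CP(a)\,\PP(N(a)\ge k).$$
As $P(a)$ is exponentially small in $\tau=a^{3/2}$, we get $Z_k(a)\approx\widehat Z_k$. So the function
$$f(\tau)=\frac{Z_k(\tau^{2/3})}{C_k\,\tau^{-\kappa k^2}e^{-\frac43k\kappa\tau}},\qquad|\tau|\ge1,\quad0\le\arg\tau\le\frac{3\pi}2,$$
satisfies $f\approx\sum d_{k,n}h^n$ on the real axis. Proposition \ref{continuation} gives $|f(\tau)|\le\exp(C|\tau|^{2/3})$ in the whole sector.

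For large $r$, let $f_r$ be the partial sum with $\lfloor c_1r\rfloor$ terms. If $c_1$ is small, then $f_r$ is bounded by a constant on $|\tau|\ge r/2$, and $|f-f_r|\le e^{-cr}$ on the segment $[r/2,2r]$. Apply the two-constants theorem to $f-f_r$ in the domain
$$r/2<|\tau|<2r,\qquad0<\arg\tau<3\pi/2 .$$
Fix $\delta>0$. On the arc $|\tau|=r$, $0\le\arg\tau\le3\pi/2-\delta$, the harmonic measure of the segment is at least some $\omega>0$ that does not depend on $r$. Thus
$$|f-f_r|\le\exp\big(-c\omega r+Cr^{2/3}\big)$$
on this arc. By (G1), $f\approx\sum d_{k,n}h^n$ in the sector $0\le\arg\tau\le3\pi/2-\delta$. Since $\delta$ is arbitrary, (G3) applies to every $\theta\in(\pi/2,\pi)$. This proves (a).

For (b), expanding the product and using \eqref{qbin} gives
$$\sum_{k\ge0}(-1)^kq^{\binom k2}\binom Nk_q=\prod_{j=0}^{N-1}(1-q^j)=\mathbf 1_{\{N=0\}} .$$
Together with the identity $\binom kj_q\binom Nk_q=\binom Nj_q\binom{N-j}{k-j}_q$, this yields
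$$\sum_{k\ge j}(-1)^{k-j}q^{\binom{k-j}2}\binom kj_q\binom Nk_q=\mathbf 1_{\{N=j\}} .$$
The absolute values of the terms add up to at most $3^N$. Put $N=N(a)$ and take expectations, which Lemma \ref{many} permits.
\end{proof}

\section{Away from the parabola}

\subsection{Formal solutions}

\begin{lemma}\label{formal}
Let $m_1,m_2\in\R$ and $\alpha=m_1+m_2$. The equation $\LL_\alpha S=0$ has a unique formal solution
$$S[m_1,m_2]=e^{\lambda\tau}\tau^\gamma|y+1|^{m_1}|y-1|^{m_2}\exp\sum_{n\ge1}s_n(y)h^n$$
in which the $s_n$ are rational, bounded at infinity, and have poles only at $\pm1$. Here $\lambda=-\frac23(m_1-m_2)$.

Suppose that $e^{\lambda'\tau}\tau^{\gamma'}|y-1|^{m_2}\sum_{n\ge0}w_n(y)h^n$ is a formal solution on one side of $y=1$, where the $w_n$ are meromorphic at $1$ and $w_0(1)\ne0,\infty$. Then it is a constant multiple of $S[m_1,m_2]$. The same holds at $y=-1$, with $|y+1|^{m_1}$ in place of $|y-1|^{m_2}$.
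\end{lemma}

\begin{proof}
Insert $e^{\lambda\tau}\tau^\gamma\exp\sum_{n\ge0}s_nh^n$ into \eqref{L}. The terms of order $h^0$ give
$$(1-y^2)s_0'=-\tfrac32\lambda-\alpha y .$$
Prescribing the residue $m_2$ of $s_0'$ at $1$, or its residue $m_1$ at $-1$, forces the stated value of $\lambda$. Then $s_0'=m_1/(y+1)+m_2/(y-1)$. The terms of order $h^{n+1}$ give
\begin{equation}\label{recs}
(1-y^2)s_{n+1}'=\frac32\big(ns_n-\gamma\mathbf 1_{\{n=0\}}\big)+\frac y2s_n'-\frac1\kappa\Big(s_n''+\sum_{j=0}^ns_j's_{n-j}'\Big).
\end{equation}
By induction, the right side is rational, bounded at infinity, and has poles only at $\pm1$. So $s_{n+1}'=O(y^{-2})$, and its residues at $1$ and $-1$ add up to zero.

At this step one constant is still free: $\gamma$ if $n=0$, and the constant of integration in $s_n$ if $n\ge1$. Changing it adds a nonzero multiple of $1/(1-y^2)$ to $s_{n+1}'$. So exactly one choice removes the residue at either of the two points, and this choice removes both. Then $s_{n+1}$ is rational and bounded at infinity.

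For a solution as in the second part of the lemma, the $s_n$ with $n\ge1$ are meromorphic at the given point. Their derivatives have no residue there, so the same choices are forced. Only the additive constant in $s_0$ is free.
\end{proof}

The solutions inside the parabola are obtained by reversing the drift. Put
$$V(y)=\frac{y^3}3-y,\qquad(\RR G)(\tau,y)=e^{\kappa\tau V(y)}G(\tau,-y).$$
As $V$ is odd, $\RR^2$ is the identity. Direct differentiation gives
\begin{equation}\label{reflect}
\LL_\alpha\RR=\RR\LL_{\kappa-2-\alpha}.
\end{equation}

\subsection{The polynomials $R_m$}\label{s:poly}

Write $S_\nu=S[\kappa\nu,-\kappa\nu]$, so that $S_0=1$. In this case put $s_n=\kappa\sigma_n$, $\xi=1/\kappa$ and $\rho=1/(1-y^2)$. Then $\sigma_0'=2\nu\rho$. The residue of $\rho^{j+1}$ at $1$ is $-\frac12\binom{2j}j4^{-j}$, and $y\rho^{j+1}$ has no residue when $j\ge1$. The case $n=0$ of \eqref{recs} reads
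$$\sigma_1'=-\tfrac{3\gamma}{2\kappa}\rho-4\nu^2\rho^3+\nu y(\rho^2-4\xi\rho^3),$$
which gives $\gamma=-\kappa\nu^2$. For $n\ge1$ we get
\begin{equation}\label{recsigma}
(1-y^2)\sigma_{n+1}'=\frac32n\sigma_n+\frac y2\sigma_n'-\xi\sigma_n''-\sum_{j=0}^n\sigma_j'\sigma_{n-j}',\qquad
\operatorname*{Res}_{y=1}\sigma_{n+1}'=0 .
\end{equation}
We define $R_n(\xi,\nu)=\sigma_n(\infty)$. Then
\begin{equation}\label{atinfinity}
C_jS_j(\tau,\infty)=\widehat Z_j .
\end{equation}

Suppose that for $j\le n$ the function $\sigma_j'$ is a linear combination of the $\rho^l$ and $y\rho^l$, with coefficients in $\nu\,\mathbb Q[\xi,\nu]$ of total degree at most $j+1$. This is true for $n=1$. The primitive $\sigma_n-R_n$ has the same form as $\sigma_n'$. So, apart from the term $\frac32nR_n$, the right side of \eqref{recsigma} has coefficients in $\nu\,\mathbb Q[\xi,\nu]$ of degree at most $n+2$. The residue condition shows that $R_n$ is also such a polynomial, and then so are the coefficients of $\sigma_{n+1}'$. By induction, the $R_m$ have the properties stated in Theorem \ref{main}.

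For example, $\sigma_1=R_1+\frac\nu2\rho-\xi\nu\rho^2-\nu^2y(\frac32\rho+\rho^2)$, and the even part of $\sigma_2'$ is
$$\tfrac32R_1\rho+\nu\Big(\tfrac14\rho^2+\tfrac{1+7\xi}2\rho^3-(6\xi+20\xi^2)\rho^4+24\xi^2\rho^5\Big)+\nu^3(16\rho^5-6\rho^3).$$
Setting its residue to zero gives $R_1$. Two more steps give the rest of \eqref{R123}.

\subsection{Growth of the coefficients}\label{s:norms}

For a power series $f=\sum a_jz^j$, put
$$\|f\|_r=\sum|a_j|r^j,\qquad[f]_r=\|f\|_r+\|f'\|_r .$$
Fix $r_0>0$ and let $r_0/2\le r-\eps<r\le r_0$. Multiplication by a function holomorphic near the disc $|z|\le r_0$ is bounded in both norms, and $\|f''\|_{r-\eps}\le\eps^{-1}\|f'\|_r$. The three linear maps
\begin{equation}\label{threemaps}
z^j\mapsto\frac{z^{j+1}}{j+1},\qquad z^j\mapsto\frac{z^j}{j+1},\qquad z^j\mapsto\frac{z^j}j\,\mathbf 1_{\{j\ge1\}}
\end{equation}
are bounded from $\|\cdot\|_r$ to $[\,\cdot\,]_r$, uniformly in $r$.

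Suppose that nonnegative quantities $A_n(r)$ satisfy $A_0(r_0)<\infty$ and, for all such $r$ and $\eps$,
\begin{equation}\label{iterate}
A_{n+1}(r-\eps)\le C(\eps^{-1}+n)A_n(r)+C^{n+1}(n+1)!\,.
\end{equation}
Using this $n$ times with $\eps=r_0/(2n)$ gives $A_n(r_0/2)\le(C'n)^n$ for $n\ge1$, which is a Gevrey bound.

\begin{lemma}\label{spread}
For a given $S[m_1,m_2]$, write $\exp\sum_{n\ge1}s_nh^n=\sum_{n\ge0}w_nh^n$. If this series is Gevrey at one point $y_0\ne\pm1$, then it is Gevrey uniformly on compact subsets of the Riemann sphere with $\pm1$ removed.
\end{lemma}

\begin{proof}
The equation $\LL_\alpha S=0$ reads
$$(1-y^2)w_{n+1}'=\Big(\frac32n-\mathcal M\Big)w_n,\qquad
\mathcal M=\frac32\gamma+e^{-s_0}\Big(\frac1\kappa\partial_y^2-\frac y2\partial_y\Big)e^{s_0}.$$
In a local coordinate $z$ centered at any point other than $\pm1$, with $z=1/y$ at infinity, the operator $\mathcal M$ has holomorphic coefficients and $(1-y^2)\partial_y$ is a nonvanishing vector field.

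Take a closed disc $|z|\le r_0$ centered at $y_0$ and avoiding $\pm1$. Integrate the equation from $y_0$, using the first map in \eqref{threemaps}. This gives \eqref{iterate} for $A_n(r)=[w_n]_r$, where the last term accounts for $w_{n+1}(y_0)$. So the series is uniformly Gevrey on the disc of half the radius. Any other point is reached by a finite chain of such discs.
\end{proof}

\section{Across the parabola}

\subsection{A local solution}

The formal solutions are singular on the parabola. Near $y=1$ we replace them by parabolic cylinder functions. For $\mu>0$ let
$$U_\mu(z)=\frac1{\Gamma(\mu)}\int_0^\infty s^{\mu-1}e^{-zs-s^2/2}\,ds .$$
Both $U_\mu(z)$ and $U_\mu(-z)$ solve $U''=zU'+\mu U$, and $U_\mu'=-\mu U_{\mu+1}$. As $z\to+\infty$,
\begin{equation}\label{Uasym}
U_\mu(z)\approx z^{-\mu}(1+\cdots),\qquad
U_\mu(-z)\approx\frac{\sqrt{2\pi}}{\Gamma(\mu)}e^{z^2/2}z^{\mu-1}(1+\cdots),
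\end{equation}
with Gevrey series in $z^{-2}$. For the first, expand $e^{-s^2/2}$. For the second, put $s=z+s'$ and expand $(1+s'/z)^{\mu-1}$ on $|s'|\le z/2$. By the formula for $U_\mu'$, the derivatives also have such expansions. In particular,
\begin{equation}\label{Uprime}
|U_\mu'(z)|\le(|z|+C)\,U_\mu(z),\qquad z\in\R .
\end{equation}

Near $y=1$ we use the coordinate
$$\zeta=(y-1)\sqrt{2\kappa(y+2)/3},\qquad\text{so that}\quad\frac{\zeta^2}2=\kappa\Big(V(y)+\frac23\Big),\quad\zeta'(1)=\sqrt{2\kappa}.$$

\begin{propo}\label{local}
Let $\alpha\in\R$ and $\mu>0$, and fix a sign $\pm$. For every small enough $\delta>0$ there is a smooth function $\Psi=\Psi^\pm_{\alpha,\mu}$, defined for large $\tau$ and $|y-1|\le2\delta$, with the following properties.
\begin{itemize}
\item[(a)] With $\lambda=-\frac23(\alpha+2\mu)$ and some $\gamma_1\in\R$, the ratio of $\Psi$ to $e^{\lambda\tau}\tau^{\gamma_1}U_\mu(\pm\zeta\sqrt\tau)$ lies between two positive constants. Moreover $|\LL_\alpha\Psi|\le e^{-c\tau}\Psi$.
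\item[(b)] On $\delta\le\pm(y-1)\le2\delta$ we have $\Psi\approx S[\alpha+\mu,-\mu]$.
\item[(c)] On $\delta\le\mp(y-1)\le2\delta$ we have $\Psi\approx K(\alpha,\mu)\,\RR S[\mu-1,\kappa-1-\alpha-\mu]$, where
$$K(\alpha,\mu)=\frac{\sqrt{2\pi}}{\Gamma(\mu)}\,(2\kappa)^{\mu-1/2}\,2^{2\alpha+2\mu+1-\kappa}.$$
\end{itemize}
The expansions in (b) and (c) can be differentiated in $y$.
\end{propo}

\begin{proof}
{\bf The ansatz.} Writing $\partial=\partial_\zeta$, we have
$$\LL_\alpha=\frac32\partial_\tau+\omega(h\partial^2-\zeta\partial)+hb\,\partial+\alpha y,\qquad
\omega=\frac{\zeta'(y)^2}\kappa,\quad b=\frac{\zeta''(y)}\kappa-\frac{y\zeta'(y)}2 .$$
The coefficients are holomorphic near $\zeta=0$, and $\omega(0)=2$. Let $u=U_\mu(\pm\zeta\sqrt\tau)$ and $v=h\partial u$. The equation for $U_\mu$ gives
\begin{equation}\label{uv}
h\partial v=\zeta v+h\mu u,\qquad\partial_\tau u=\tfrac12\zeta v,\qquad
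\partial_\tau v=-\tfrac12hv+\tfrac12\zeta(\zeta v+h\mu u).
\end{equation}
Put $\ell=\frac32\lambda+\alpha y+\mu\omega$, which vanishes at $\zeta=0$, and $\tilde b=b+\frac34\zeta$. Define the operators
\begin{align*}
T_1&=\ell-\omega\zeta\partial,&T_2&=\omega\zeta\partial+\omega+\ell+\zeta\tilde b,\\
\mathcal K&=\omega\partial^2+b\partial+\tfrac32\gamma_1,&\mathcal J&=2\omega\partial+\tilde b .
\end{align*}
For any functions $f,g$ of $(\tau,\zeta)$, the relations \eqref{uv} give
\begin{equation}\label{residual}
\LL_\alpha\big[e^{\lambda\tau}\tau^{\gamma_1}(fu+gv)\big]=e^{\lambda\tau}\tau^{\gamma_1}(E_1u+E_2v),
\end{equation}
where
$$E_1=\big(T_1+\tfrac32\partial_\tau+h\mathcal K\big)f+h\mu\mathcal Jg,\qquad
E_2=\big(T_2+\tfrac32\partial_\tau+h\mathcal K-\tfrac34h\big)g+\mathcal Jf .$$
The series $\sum f_nh^n$ and $\sum g_nh^n$ solve $E_1=E_2=0$ when, with $f_{-1}=g_{-1}=0$,
\begin{align}
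T_1f_{n+1}&=\big(\tfrac32n-\mathcal K\big)f_n-\mu\mathcal Jg_n,\label{recf}\\
T_2g_{n+1}&=\big(\tfrac32n+\tfrac34-\mathcal K\big)g_n-\mathcal Jf_{n+1},\qquad n\ge-1.\label{recg}
\end{align}

\medskip\noindent{\bf Solving the recursion.} Since $\ell(0)=0$, the functions
$$f_0=\exp\int_0^\zeta\frac\ell{\omega\zeta}\,d\zeta,\qquad e_0=\exp\int_0^\zeta\frac{\ell+\zeta\tilde b}{\omega\zeta}\,d\zeta$$
are holomorphic and nonzero near a small disc $|\zeta|\le r_0$. We have
$$T_1F=-\omega f_0\,\zeta\,\partial(F/f_0),\qquad T_2F=\omega e_0^{-1}\,\partial(\zeta e_0F).$$
So $T_2$ is invertible on holomorphic functions. The kernel of $T_1$ is spanned by $f_0$, and $T_1F=H$ has a unique solution with $F(0)=0$ whenever $H(0)=0$. By \eqref{threemaps}, both inverses are bounded from $\|\cdot\|_r$ to $[\,\cdot\,]_r$.

Take $g_0=-T_2^{-1}\mathcal Jf_0$. Choose $\gamma_1$ so that the right side of \eqref{recf} with $n=0$ vanishes at $\zeta=0$. Suppose that $f_n,g_n$ have been found and that the right side of \eqref{recf} vanishes at $0$. Solve \eqref{recf} and \eqref{recg} to get $\tilde f,\tilde g$ with $\tilde f(0)=0$, and put
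$$(f_{n+1},g_{n+1})=(\tilde f,\tilde g)+\vartheta\,(f_0,g_0).$$
This solves both equations for every constant $\vartheta$. By the choice of $\gamma_1$, the added term changes the value at $0$ of the next right side of \eqref{recf} by $\frac32(n+1)\vartheta$. We choose $\vartheta$ to make that value zero, and the induction continues.

Let $A_n(r)=[f_n]_r+[g_n]_r$. The estimates of Section \ref{s:norms}, applied first to \eqref{recf} and then to \eqref{recg}, give
$$[\tilde f]_{r-\eps}+[\tilde g]_{r-\eps}\le C(\eps^{-1}+n)A_n(r).$$
The number $|\vartheta|$ is at most a constant times the left side, because it involves only derivatives of order at most two at $\zeta=0$. So \eqref{iterate} holds, and both series are Gevrey on $|\zeta|\le r_0/2$. Let $f,g$ be their realizations, and define
$$\Psi=(2\kappa)^{\mu/2}\,2^{\alpha+\mu}\,e^{\lambda\tau}\tau^{\gamma_1}(fu+gv).$$

\medskip\noindent{\bf Proof of (a).} By \eqref{Uprime}, $|v|\le(|\zeta|+C\sqrt h)u$. Since $f_0(0)=1$, we have $u/2\le fu+gv\le2u$ for small $\delta$ and large $\tau$. In \eqref{residual}, $E_1\approx0$ and $E_2\approx0$ by (G2), so both are $O(e^{-c\tau})$. This proves (a).

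\medskip\noindent{\bf Proof of (b) and (c).} On either interval, insert \eqref{Uasym} and its derivative into $\Psi$. By (G1), $\Psi$ has a Gevrey expansion, and so does $\partial_y\Psi$. The expansions of $u$ and $v$ satisfy \eqref{uv} formally. Hence the expansion of $\Psi$ is a formal solution of $\LL_\alpha\Psi=0$, and that of $\partial_y\Psi$ is its termwise derivative.

On the interval in (b), the expansion is $e^{\lambda\tau}\tau^{\gamma_1-\mu/2}|\zeta|^{-\mu}$ times a power series in $h$ whose coefficients are meromorphic at $\zeta=0$. Its leading coefficient is $(2\kappa)^{\mu/2}2^{\alpha+\mu}f_0$. By Lemma \ref{formal}, it is a constant multiple of $S[\alpha+\mu,-\mu]$. Since $|\zeta|\sim\sqrt{2\kappa}\,|y-1|$ as $y\to1$, comparing the leading coefficients shows that the constant is $1$.

On the interval in (c), the expansion is
$$e^{\kappa\tau V(y)}\,e^{(\lambda+\frac23\kappa)\tau}\,\tau^{\gamma_1+(\mu-1)/2}\,|\zeta|^{\mu-1}$$
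times a power series in $h$ with meromorphic coefficients. Its leading coefficient is
$$(2\kappa)^{\mu/2}\,2^{\alpha+\mu}\,\frac{\sqrt{2\pi}}{\Gamma(\mu)}\,(f_0+\zeta g_0).$$
By \eqref{reflect}, its image under $\RR$ is a formal solution for $\LL_{\kappa-2-\alpha}$ on one side of $y=-1$, with exponent $\mu-1$ there. By Lemma \ref{formal}, the expansion is therefore a constant multiple of $\RR S[\mu-1,\kappa-1-\alpha-\mu]$. As $y\to1$, the $y$-dependent part of the leading term of this last series, apart from $e^{\kappa\tau V(y)}$, behaves like $2^{\kappa-1-\alpha-\mu}|y-1|^{\mu-1}$. The constant is thus
$$(2\kappa)^{\mu/2}\,2^{\alpha+\mu}\,\frac{\sqrt{2\pi}}{\Gamma(\mu)}\,(2\kappa)^{(\mu-1)/2}\,2^{\alpha+\mu+1-\kappa}=K(\alpha,\mu).\qquad\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{barrier}}\label{s:glue}

For $1\le j\le k$ put
$$\mu_j=(j-1)\kappa+1,\qquad C_j'=C_jK(0,j\kappa),\qquad S_j'=S[j\kappa-1,-\mu_j].$$
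Choose one $\delta<1/4$ that works for all the local solutions below. By Proposition \ref{local} applied to $\Psi^+_{0,j\kappa}$, each of $S_j$ and $S_j'$ is Gevrey at some point. By Lemma \ref{spread}, they are uniformly Gevrey away from $\pm1$.

Let $O_j$ be a realization of $C_jS_j$ on the arc $|y|\ge1+\delta$, which passes through infinity and on which we use the coordinate $1/y$. Let $O_0=1$. Let $I_j$ be a realization of $C_j'S_j'$ on $|y|\le1-\delta$. We build $G_j$ from five pieces:
$$\begin{array}{lll}
O_{j-1}&\text{on}&y\le-1-\delta,\\[2pt]
C_j'\,\RR\Psi^-_{\kappa-2,\mu_j}&\text{on}&|y+1|\le2\delta,\\[2pt]
\RR I_j&\text{on}&|y|\le1-\delta,\\[2pt]
C_j\,\Psi^+_{0,j\kappa}&\text{on}&|y-1|\le2\delta,\\[2pt]
O_j&\text{on}&y\ge1+\delta .
\end{array}$$
Each piece is positive for large $\tau$ and satisfies (ii). This follows from (G2), Proposition \ref{local}(a) and \eqref{reflect}. At infinity we also use that $\LL_0$ has polynomial coefficients in the variable $1/y$.

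\paragraph{Matching.} By Proposition \ref{local}, the fourth piece has the expansion $C_jS_j$ on its right overlap and $C_j'\RR S_j'$ on its left overlap. The second piece has the expansion $C_j'\RR S_j'$ on its right overlap. Since $\RR^2$ is the identity, its expansion on the left overlap is $C_j'K(\kappa-2,\mu_j)S_{j-1}$. Now
$$K(0,j\kappa)\,K(\kappa-2,\mu_j)=\frac{2\pi\,(8\kappa)^{(2j-1)\kappa}}{\Gamma(j\kappa)\,\Gamma(1+(j-1)\kappa)}=\frac{C_{j-1}}{C_j}$$
by \eqref{Ck}. So the left expansion of the second piece is $C_{j-1}S_{j-1}$.

Thus neighboring pieces have the same expansion on each of the four overlaps. By (G1), their difference and its $y$-derivative are $O(e^{-c\tau})$ times either piece. Define $G_j$ by joining the pieces with a smooth partition of unity in $y$. The commutator of $\LL_0$ with a cutoff function is a first order operator in $y$ with bounded coefficients, supported in the overlaps. Hence (ii) holds for $G_j$.

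Property (i) holds by construction. Property (iv) follows from \eqref{atinfinity} and Section \ref{s:poly}.

\paragraph{Size.} The first piece is bounded, and the fifth is exponentially small. Up to a power of $\tau$, the third and fourth pieces are at most
$$\exp\Big(\kappa\tau\big(V(y)+\tfrac23-\tfrac43j\big)\Big).$$
This is exponentially small, because $V<2/3$ on $(-1,2)$. In particular (iii) holds.

For the second piece put $z=\zeta(-y)\sqrt\tau$, and note that $e^{\kappa\tau V(y)}e^{z^2/2}$ does not depend on $y$. As $\mu_j\ge1$, we have $U_{\mu_j}(-z)\le Ce^{z^2/2}(1+|z|)^{\mu_j-1}$ for all real $z$. By \eqref{Uasym}, this bound is of the correct order at $y=-1-2\delta$. So the second piece is at most a constant times its value at that point, where it is comparable to $O_{j-1}$. Hence $G_j$ is bounded. \qed

\section{Off the real axis}

To prove Proposition \ref{continuation} we return to finite $n$. Fix $k$ and put $m=n-k$. In both the $n$-point and the $m$-point ensemble, make the change of variables $\lambda=2\sqrt m+m^{-1/6}x$. The densities become proportional to $\prod e^{-\beta W(x_j)}|\Delta(x)|^\beta$, where $\Delta(x)=\prod_{j<l}(x_j-x_l)$ and
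$$W(x)=m^{1/3}x+\frac\eps2x^2,\qquad\eps=\frac12m^{-1/3}.$$
We write $\EE_n$ and $\EE_m$ for the two expectations. In this section constants do not depend on $n$. For an $m$-point configuration let
$$D(z)=e^{-W(z)}\prod_{j=1}^m(z-x_j).$$
Separating $k$ of the $n$ variables in the density gives a constant $\mathcal N>0$, depending on $n$ and $k$, such that
\begin{equation}\label{palm}
\EE_n\sum g(t;x)=\mathcal N\int_{\R^k}|\Delta(t)|^\beta\,\EE_m\Big[g(t;x)\prod_{l=1}^k|D(t_l)|^\beta\Big]dt
\end{equation}
for bounded $g$. On the left, $t$ runs over the ordered $k$-tuples of distinct points and $x$ is the set of remaining points.

\subsection{Moments of the characteristic polynomial}

We work in the region $\mathcal D=\{\Im z\ge0,\ \Re z\ge-m^{2/3}\}$ and put
$$Q(z)=W'(z)^2-2\eps m=z(1+\eps^2z).$$
On $\mathcal D$ we have $\Im Q\ge0$, and
\begin{equation}\label{argQ}
|Q|\ge|z|/2,\qquad\arg z\le\arg Q\le\min(2\arg z,\pi).
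\end{equation}
Take $\sqrt Q$ in the closed first quadrant, and let $\Omega(z)=\int_0^z\sqrt Q$. As $n\to\infty$, $\Omega(z)\to\frac23z^{3/2}$ locally uniformly.

\begin{lemma}\label{moments}
For all $z_1,\dots,z_k\in\mathcal D$,
$$\mathcal N\,\EE_m\prod_{l=1}^k|D(z_l)|^\beta\le C\prod_{l=1}^k\exp\big(-\beta\Re\Omega(z_l)+C|z_l|\big).$$
\end{lemma}

\begin{proof}
By H\"older's inequality we may assume that all the $z_l$ equal one point $z$. We first compare $z$ with the point $i$, and then treat that point.

\medskip\noindent{\bf The loop equation.} Let $z\in\mathcal D$ with $\eta=\Im z\ge1$. Let $\EE^z$ be the expectation for the $m$-point law tilted by $|D(z)|^{k\beta}$, and let $\|\cdot\|$ be its $L^2$ norm. Put
$$\varphi_j=\frac1{z-x_j},\qquad Y=\frac{D'(z)}{D(z)}=\sum_j\varphi_j-W'(z),\qquad\Pi=Y^2-Q(z).$$
Since $\Im Y=-\eta\sum|\varphi_j|^2-\eps\eta$, we have
\begin{equation}\label{ward}
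\Im Y<0,\qquad\sum_j|\varphi_j|^2\le|Y|/\eta,\qquad|\varphi_j|\le1/\eta .
\end{equation}

Let $\varrho$ be the tilted density. Integration by parts gives $\sum_j\int\partial_{x_j}(\varphi_j\overline\Pi\varrho)\,dx=0$. This is valid for all $\beta>0$, because $|x_j-x_l|^\beta$ is locally absolutely continuous. Expand the derivative using
$$\frac{\varphi_j-\varphi_l}{x_j-x_l}=\varphi_j\varphi_l,\qquad
\sum_jW'(x_j)\varphi_j=W'(z)\sum_j\varphi_j-\eps m,\qquad
\partial_{x_j}\overline\Pi=2\overline Y\,\overline\varphi_j^{\,2}.$$
We obtain
$$\EE^z\Big[\overline\Pi\Big(\frac\beta2\Pi+\Big(1-\frac\beta2\Big)\sum_j\varphi_j^2-k\beta\sum_j\varphi_j\Re\varphi_j\Big)
+2\overline Y\sum_j\varphi_j\overline\varphi_j^{\,2}\Big]=0 .$$
By \eqref{ward},
$$\|\Pi\|^2\le C\|\Pi\|\,\|Y\|/\eta+C\|Y\|^2/\eta^2,$$
so $\|\Pi\|\le C\|Y\|/\eta$. Also $\|Y\|^2\le|Q|+\|\Pi\|$ and $|Q|\ge1/2$. Therefore
\begin{equation}\label{Ybound}
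\|Y\|\le C|Q|^{1/2},\qquad\|\Pi\|\le C|Q|^{1/2}/\eta .
\end{equation}
By \eqref{ward} and \eqref{argQ}, $|Y-\sqrt Q|\ge\Im\sqrt Q\ge|Q|^{1/2}\eta/(2|z|)$. Dividing $\Pi$ by $Y-\sqrt Q$, we get
$$\EE^z\big|Y+\sqrt Q\big|\le C|z|/\eta^2 .$$

\medskip\noindent{\bf Comparison with $z=i$.} The last bound shows that the function
$$z\mapsto\ln\EE_m|D(z)|^{k\beta}+k\beta\Re\Omega(z)$$
has gradient at most $C|z|/\eta^2$. Integrate along the segments joining $i$, $i|z|$, $\Re z+i|z|$ and $z$. They contribute at most $C\ln|z|$, $C$ and $C|z|$. Hence
\begin{equation}\label{compare}
\EE_m|D(z)|^{k\beta}\le\EE_m|D(i)|^{k\beta}\,\exp\big(-k\beta\Re\Omega(z)+C(1+|z|)\big).
\end{equation}
This extends to $0\le\eta<1$. Indeed, $|D(z)|\le|D(\Re z+i)|$ there, and $\Omega$ changes by at most $C(1+|z|)$ between the two points.

\medskip\noindent{\bf The point $z=i$.} It remains to show that $\mathcal N\,\EE_m|D(i)|^{k\beta}\le C$. Take $z=i$ in the notation above. By \eqref{Ybound}, there is a constant $L$ such that the event $\mathcal E=\{|Y|\le L\}$ has tilted probability at least $1/2$. On $\mathcal E$ we have $\sum_j(1+x_j^2)^{-1}\le L$, so at most $2L$ of the $x_j$ lie in $[0,1]$.

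For $t\in[0,1]$ put $u_j=(t-i)\varphi_j$. Then
$$\ln\Big|\frac{D(t)}{D(i)}\Big|=\Re\Big((t-i)Y-\frac\eps2(t-i)^2\Big)+\sum_j\big(\ln|1+u_j|-\Re u_j\big).$$
The integral over $t\in[0,1]$ of the $j$th summand is at least $-C/(1+x_j^2)$. For $|x_j|\ge10$ this follows from Taylor's formula, and otherwise from the local integrability of the logarithm. So $\int_0^1\ln|D(t)/D(i)|\,dt\ge-C$ on $\mathcal E$. By Jensen's inequality,
$$\int_{[0,1]^k}|\Delta(t)|^\beta\prod_{l=1}^k|D(t_l)|^\beta\,dt\ge c\,|D(i)|^{k\beta}\qquad\text{on }\mathcal E .$$

Now apply \eqref{palm} with $g(t;x)=\mathbf 1_{[0,1]^k}(t)\mathbf 1_{\mathcal E}(x)$. The right side is at least $\frac c2\,\mathcal N\,\EE_m|D(i)|^{k\beta}$. If any term of the sum on the left is nonzero, then at most $2L+k$ of the $n$ points lie in $[0,1]$. So the left side is at most $(2L+k)^k$. With \eqref{compare}, this proves the lemma.
\end{proof}

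\subsection{Proof of Proposition \ref{continuation}}

For $\Im z\ge0$ define $D(z)^\beta=e^{-\beta W(z)}\prod_j(z-x_j)^\beta$, with all arguments in $[0,\pi]$. Put
\begin{equation}\label{Zkn}
Z_{k,n}(z)=\mathcal N\int_{s_1>\dots>s_k>0}\Delta(s)^\beta\,\EE_m\prod_{l=1}^kD(z+s_l)^\beta\,ds .
\end{equation}
Thanks to the Gaussian factors, this function is holomorphic for $\Im z>0$ and continuous for $\Im z\ge0$.

\paragraph{Boundary values.} For real $t$ we have $D(t)^\beta=|D(t)|^\beta q^{\#\{j:\,x_j>t\}}$. Suppose that the $k$ points selected in \eqref{palm} have ranks $j_1<\dots<j_k$ from the top. Then exactly $j_l-l$ unselected points lie above the $l$th of them. So \eqref{palm} and \eqref{qbin} give
\begin{equation}\label{boundary}
Z_{k,n}(a)=\EE_n\binom{N_n(a)}k_q,\qquad a\in\R,
\end{equation}
where $N_n(a)$ is the number of the $n$ rescaled points above $a$.

\paragraph{The bound.} Let $z\in\mathcal D$. The derivative of $\Re\Omega(z+s)$ in $s$ is $\Re\sqrt{Q(z+s)}\ge0$. For $s\ge2|z|$ we have $\arg(z+s)\le\pi/6$ and $|Q(z+s)|\ge s/2$, so by \eqref{argQ} this derivative is at least $\sqrt s/2$. Hence
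$$\Re\Omega(z+s)\ge\Re\Omega(z)+\tfrac16s^{3/2}\,\mathbf 1_{\{s\ge4|z|\}} .$$
Using Lemma \ref{moments} and $\Delta(s)\le\prod_l(1+s_l)^k$ in \eqref{Zkn}, we get
\begin{equation}\label{Zbound}
|Z_{k,n}(z)|\le\exp\big(-k\beta\Re\Omega(z)+C(1+|z|)\big),\qquad z\in\mathcal D .
\end{equation}

\paragraph{The limit.} The same estimate with $|D|^\beta$ in place of $D^\beta$ bounds $\EE_n\binom{N_n(a)}k$ uniformly in large $n$. Replacing $m$ by $n$, or by $n-k'$ for another fixed $k'$, changes the rescaled coordinate by $o(1)$ on compact sets. So every moment of $N_n(a)$ is bounded as $n\to\infty$, and the top rescaled points converge in law to the $TW_\beta^{(j)}$. Lemma \ref{moments} with $k=1$ bounds the intensity of the points on compact sets, so these limits have no atoms. It follows that $\PP(N_n(a)\ge j)\to\PP(N(a)\ge j)$ uniformly in $a$, for each $j$.

The right side of \eqref{boundary} equals
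$$\sum_{j\ge k}\Big(\binom jk_q-\binom{j-1}k_q\Big)\PP(N_n(a)\ge j),$$
and the $j$th coefficient has modulus at most $j^k$. By the moment bounds, $Z_{k,n}(a)\to\EE\binom{N(a)}k_q$ uniformly on compact subsets of $\R$.

Finally, fix $r>0$ and apply the two-constants theorem to $Z_{k,n}-Z_{k,n'}$ in the upper half of the disc $|z|<2r$. For large $n,n'$ this difference is bounded there by \eqref{Zbound}, and it tends to zero uniformly on the diameter. So it tends to zero uniformly on $\{|z|\le r,\ \Im z\ge0\}$. Thus $Z_{k,n}$ converges locally uniformly on the closed upper half-plane. The limit $Z_k$ is holomorphic inside, is continuous up to the boundary, and has the required boundary values. Letting $n\to\infty$ in \eqref{Zbound} gives the stated bound. \qed

\begin{thebibliography}{99}

\bibitem[Baik et al.(2008)]{BBD}
Baik, J., Buckingham, R. and DiFranco, J. (2008). Asymptotics of Tracy-Widom distributions and the total integral of a Painlev\'e II function. {\it Comm. Math. Phys.} {\bf 280}, 463--497.

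\bibitem[Balser(2000)]{Balser}
Balser, W. (2000). {\it Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations}. Springer.

\bibitem[Baslingker(2026)]{Bas}
Baslingker, J. (2026). Optimal upper tail estimates for the edge eigenvalues of $\beta$-ensembles. arXiv:2610.11239.

\bibitem[Baslingker and Krishnapur(2024)]{BK}
Baslingker, J. and Krishnapur, M. (2024). Log-concavity in one-dimensional Coulomb gases and related ensembles. Preprint.

\bibitem[Bloemendal and Vir\'ag(2013)]{BV}
Bloemendal, A. and Vir\'ag, B. (2013). Limits of spiked random matrices I. {\it Probab. Theory Related Fields} {\bf 156}, 795--825.

\bibitem[Borot and Nadal(2012)]{BN}
Borot, G. and Nadal, C. (2012). Right tail asymptotic expansion of Tracy-Widom beta laws. {\it Random Matrices Theory Appl.} {\bf 1}, 1250006. arXiv:1111.2761.

\bibitem[Bourgade et al.(2022)]{BMP}
Bourgade, P., Mody, K. and Pain, M. (2022). Optimal local law and central limit theorem for $\beta$-ensembles. {\it Comm. Math. Phys.} {\bf 390}, 1017--1079.

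\bibitem[Dumaz and Vir\'ag(2013)]{DV}
Dumaz, L. and Vir\'ag, B. (2013). The right tail exponent of the Tracy-Widom $\beta$ distribution. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 49}, 915--933.

\bibitem[Forrester(2012)]{Forrester}
Forrester, P. J. (2012). Spectral density asymptotics for Gaussian and Laguerre $\beta$-ensembles in the exponentially small region. {\it J. Phys. A} {\bf 45}, 075206. arXiv:1111.1350.

\bibitem[Fruchard and Zhang(1999)]{FZ}
Fruchard, A. and Zhang, C. (1999). Remarques sur les d\'eveloppements asymptotiques. {\it Ann. Fac. Sci. Toulouse Math.} (6) {\bf 8}, 91--115.

\bibitem[Olver(1975)]{Olver}
Olver, F. W. J. (1975). Second-order linear differential equations with two turning points. {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf 278}, 137--174.

\bibitem[Ram\'irez et al.(2011)]{RRV}
Ram\'irez, J., Rider, B. and Vir\'ag, B. (2011). Beta ensembles, stochastic Airy spectrum, and a diffusion. {\it J. Amer. Math. Soc.} {\bf 24}, 919--944.

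\bibitem[Tracy and Widom(1994)]{TW1}
Tracy, C. A. and Widom, H. (1994). Level-spacing distributions and the Airy kernel. {\it Comm. Math. Phys.} {\bf 159}, 151--174.

\bibitem[Tracy and Widom(1996)]{TW2}
Tracy, C. A. and Widom, H. (1996). On orthogonal and symplectic matrix ensembles. {\it Comm. Math. Phys.} {\bf 177}, 727--754.

\end{thebibliography}
\end{document}
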